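\documentclass[oneside,english]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Jacobi fields and Beltrami Theorem]{Jacobi fields and an elementary proof of the Finslerian version of Beltrami Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bucataru and Cre\c tu proved that a Finsler metric, projectively related to one of constant flag curvature, has constant flag curvature exactly when the projective factor is a Hamel function. We prove this theorem by one-variable calculus along a geodesic. The first variation formula gives a scalar identity for the derivative of the flag curvature along a Jacobi field, and the theorem follows from two choices of initial data. The proof needs no tensorial characterisation of constant curvature, no Bianchi identity and no Schur Lemma, and it is the same in every dimension $n\geq 2$.
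\end{abstract}

\maketitle

\section{Introduction}

Beltrami Theorem says that a Riemannian metric has constant curvature as soon as it shares its unparametrised geodesics with a metric of constant curvature. For Finsler metrics an additional condition is needed. Bucataru and Cre\c tu found this condition in \cite[Theorem 5.2]{BC18} for dimension $n\geq 3$, and they treated $n=2$ in \cite{BC19}. In this paper we give an elementary proof of their result (Theorem \ref{thm:FBT}):

\emph{A Finsler metric that is projectively related to a Finsler metric of constant flag curvature has constant flag curvature if and only if the projective factor is a Hamel function.}

The idea is to differentiate the flag curvature of the second metric along the Jacobi fields of the first. In constant curvature $\kappa$ we have the Jacobi fields $aE$, where $E$ is parallel and normal to the geodesic and $a''+\kappa a=0$. The first variation formula computes the derivative along $aE$ in terms of $a$, $a'$ and the Euler-Lagrange form of the projective factor (Lemma \ref{lem:main}). The choice $a(0)=0$ shows that the curvature is independent of the direction exactly when the projective factor is a Hamel function. The choice $a(0)=1$ then shows that it is independent of the point as well.

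The earlier proofs combine the projective transformation law of a curvature tensor with a characterisation of constant curvature. The tensor is a Weyl-type tensor in \cite{BC18}, the curvature of the nonlinear connection in the short proof of Bucataru and Fodor \cite[Lemma 3.1, Theorem 3.3]{BF19}, and the $\chi$-curvature in \cite[\S 5]{BC24}, see also \cite[\S 9]{LS26}. Each of these characterisations rests on the Finslerian Schur Lemma, hence on the second Bianchi identity, and requires $n\geq 3$. The proof in \cite{BC19} reaches $n=2$ by extending the Schur Lemma and proving the projective invariance of a Cotton-type $2$-form. Here one scalar identity replaces both the characterisation and the Schur Lemma. Of the transformation law we need only the formula for the flag curvature itself, which we derive in a few lines from the same Jacobi fields (Lemma \ref{lem:scalar}).

That formula is classical, see \cite{B29} for projectively flat metrics and \cite[Chapter 12]{Shen01} in general. Shen used it as a differential equation along geodesics in \cite{Shen01b}. The behaviour of Jacobi fields and of the Jacobi endomorphism under reparametrisation is studied in \cite{AD09, HM20}. The classical ideas behind Lemma \ref{lem:main} are indicated in Remark \ref{rem:schwarz}.

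\section{A geometric setting for geodesic variations}

Throughout, $M$ is a connected manifold of dimension $n\geq 2$ and $T_0M$ is the bundle of its nonzero tangent vectors, with local coordinates $(x^i,y^i)$. Homogeneity always means positive homogeneity in $y$. A \emph{spray} is a vector field on $T_0M$ of the form
\[
S=y^i\frac{\partial}{\partial x^i}-2G^i\frac{\partial}{\partial y^i},
\]
with $2$-homogeneous coefficients $G^i$. Its \emph{geodesics} are the solutions of $(c^i)''+2G^i(c,c')=0$. We put $G^i_j=\partial G^i/\partial y^j$. For a function $L$ on $T_0M$ we use the notation of \cite{BC18},
\begin{gather*}
d_JL=L_{y^i}\,dx^i,\qquad \delta_SL=\bigl(S(L_{y^i})-L_{x^i}\bigr)\,dx^i,\\
d_hd_JL=\bigl(L_{x^iy^j}-G^k_iL_{y^ky^j}\bigr)\,dx^i\wedge dx^j.
\end{gather*}
At a point $(x,y)$ these are forms on $T_xM$. Along a geodesic $c$ they are evaluated at $(c,c')$.

Let $c_\varepsilon(t)$ be a family of geodesics, defined on a compact interval around $t=0$, with $c_0=c$. A prime denotes $\partial/\partial t$, a dot denotes $\partial/\partial\varepsilon$ at $\varepsilon=0$, and $V=\dot c$ is the variation field. We regard a function $L$ on $T_0M$ as the function $L(c_\varepsilon,c_\varepsilon')$ of $(t,\varepsilon)$, so that $L'=SL$. The chain rule gives the \emph{first variation formula}
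\begin{equation}\label{first}
\dot L=L_{x^i}V^i+L_{y^i}(V^i)'=\bigl(d_JL(V)\bigr)'-\delta_SL(V).
\end{equation}
Differentiating the geodesic equation with respect to $\varepsilon$ gives the \emph{Jacobi equation}
\begin{equation}\label{jacobi}
\nabla^2V+\Phi(V)=0,
\end{equation}
where the covariant derivative $\nabla$ and the \emph{Jacobi endomorphism} $\Phi$ are defined by
\[
(\nabla V)^i=(V^i)'+G^i_jV^j,\qquad \Phi^i_j=2G^i_{x^j}-S(G^i_j)-G^i_kG^k_j.
\]
Conversely, every solution of \eqref{jacobi} is the variation field of a family of geodesics, obtained by varying the initial data of $c$. We have $\nabla c'=0$ and, from the family $c(t+\varepsilon)$, also $\Phi(c')=0$.

\section{Finsler metrics and projective deformations}

A \emph{Finsler metric} is a smooth, positive, $1$-homogeneous function $F$ on $T_0M$ such that the Hessian of $F^2$ in $y$ is positive definite. Its \emph{geodesic spray} is the unique spray $S$ with $\delta_SF^2=0$. It satisfies the standard identities, see \cite{Shen01},
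\begin{equation}\label{basic}
SF=0,\qquad \delta_SF=0,\qquad F_{x^i}=G^j_iF_{y^j}.
\end{equation}
We call a vector \emph{normal} to $y$ if it lies in the kernel of $d_JF$ at $(x,y)$. This kernel is a hyperplane complementary to $y$. By \eqref{basic}, $(d_JF(V))'=d_JF(\nabla V)$ for every field $V$ along a geodesic, so a parallel field that is normal at one point is normal everywhere. For a Jacobi field, $(d_JF(V))'=\dot F$ does not depend on $t$, and hence $d_JF(\Phi(V))=0$. Thus $\Phi$ takes normal values.

The metric has \emph{scalar flag curvature} $\kappa\in C^\infty(T_0M)$ if $\Phi(v)=\kappa\,(F^2v-Fd_JF(v)\,y)$ for all $v\in T_xM$. It has \emph{constant flag curvature} if, moreover, $\kappa$ is constant. Since $\Phi$ takes normal values, the defining equation is equivalent to
\begin{equation}\label{sfc}
\Phi(v)\equiv\kappa F^2v \pmod{y}.
\end{equation}

Two Finsler metrics $F$ and $\widetilde F$ are \emph{projectively related} if they have the same oriented unparametrised geodesics. Equivalently, $\widetilde G^i=G^i+Py^i$ for a $1$-homogeneous function $P$, the \emph{projective factor}. In this case
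\begin{equation}\label{conn}
\widetilde G^i_j=G^i_j+P\delta^i_j+P_{y^j}y^i.
\end{equation}
For any $1$-homogeneous function $L$, Euler's theorem gives
\begin{equation}\label{euler}
\widetilde SL=SL-2PL,\qquad \delta_{\widetilde S}L=\delta_SL,\qquad \delta_SL(y)=0.
\end{equation}
Such a function is called a \emph{Hamel function} if $\delta_SL=0$. From \eqref{euler} and the identities \eqref{basic} for $\widetilde F$ we obtain
\begin{equation}\label{rapcsak}
S\widetilde F=2P\widetilde F,\qquad \delta_S\widetilde F=0.
\end{equation}

For the rest of this section and in the next one, $F$ has constant flag curvature $\kappa$ and $\widetilde F$ is projectively related to $F$. Along a geodesic $c$ of $F$ with $F(c')=1$, we consider the fields
\begin{equation}\label{aE}
V=aE,\qquad\text{where}\quad \nabla E=0,\quad d_JF(E)=0,\quad a''+\kappa a=0.
\end{equation}
Since $\Phi(E)=\kappa E$, each of them solves \eqref{jacobi}, and so it is the variation field of a family $c_\varepsilon$ of geodesics of $F$. The unit vector $c'(0)$, the normal vector $E(0)$ and the numbers $a(0)$, $a'(0)$ can be chosen freely.

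\begin{lem}\label{lem:scalar}
The metric $\widetilde F$ has scalar flag curvature $\lambda$, given by
\begin{equation}\label{lambda}
\lambda\widetilde F^2=\kappa F^2+P^2-SP.
\end{equation}
\end{lem}

\begin{proof}
We compute modulo $c'$. This is compatible with $\nabla$, because $\nabla c'=0$. Reparametrise each $c_\varepsilon$ by its $\widetilde F$-arclength $s$, where $ds=\widetilde F\,dt$. We obtain a family of geodesics of $\widetilde F$ with variation field $\widetilde V\equiv V$. By \eqref{conn}, the covariant derivative along the reparametrised geodesic is $\widetilde\nabla\equiv\widetilde F^{-1}(\nabla+P)$. Since $\widetilde F'=2P\widetilde F$, the Jacobi equation of $\widetilde F$ gives
\[
\widetilde\Phi(V)=-\widetilde\nabla^2\widetilde V\equiv-\widetilde F^{-2}(\nabla-P)(\nabla+P)V=\widetilde F^{-2}(\kappa+P^2-P')V,
\]
where $\widetilde\Phi$ is taken at the $\widetilde F$-unit vector $c'/\widetilde F$. As $V(0)$ is arbitrary modulo $c'(0)$, the claim follows from \eqref{sfc} and homogeneity.
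\end{proof}

\section{The variation of the flag curvature along a Jacobi field}

To the geodesic $c$ and the parallel field $E$ of \eqref{aE} we attach two functions of $t$,
\[
f=\frac{d_J\widetilde F(E)}{\widetilde F},\qquad \mu=\delta_SP(E).
\]
Neither of them depends on $a$.

\begin{lem}\label{lem:main}
For a family of geodesics with variation field \eqref{aE},
\begin{equation}\label{main}
\widetilde F^2\bigl(\dot\lambda-af\lambda'\bigr)=-3a'\mu-a\mu'.
\end{equation}
\end{lem}

\begin{proof}
Write $u=\widetilde F(c_\varepsilon,c_\varepsilon')$ and $\varphi=af$. Both metrics are Hamel functions, so \eqref{first} gives $\dot F=0$ and $\dot u=(\varphi u)'$. By \eqref{rapcsak} we have $2P=(\ln u)'$, hence $2\dot P=(\dot u/u)'$, that is,
\begin{equation}\label{Pdot}
\dot P=\tfrac12\varphi''+(P\varphi)'.
\end{equation}

We first identify $\mu$. Using $a''=-\kappa a$ in \eqref{Pdot}, and comparing with \eqref{first} for $L=P$, we get
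\[
\bigl(a(f'+Pf)\bigr)'-\tfrac12a(f''+\kappa f)=\dot P=\bigl(a\,d_JP(E)\bigr)'-a\mu.
\]
At any given $t$ the values of $a$ and $a'$ are arbitrary. The coefficients of $a'$ give $f'+Pf=d_JP(E)$, and what remains is
\begin{equation}\label{mu}
f''+\kappa f=2\mu.
\end{equation}

Next we vary the function $\rho=\lambda u^2=\kappa F^2+P^2-P'$. By \eqref{Pdot},
\begin{align}
\dot\rho=2P\dot P-\dot P'&=(2PP'-P'')\varphi+2(P^2-P')\varphi'-\tfrac12\varphi'''\notag\\
&=\varphi\rho'+2\varphi'\rho-\tfrac12(\varphi'''+4\kappa\varphi').\label{rhodot}
\end{align}
The variation of $u^2$ is $2u(\varphi u)'=\varphi(u^2)'+2\varphi'u^2$. Subtracting $\lambda$ times this from \eqref{rhodot} leaves
\[
u^2(\dot\lambda-\varphi\lambda')=-\tfrac12(\varphi'''+4\kappa\varphi').
\]
Finally, the Leibniz rule for $\varphi=af$, together with $a''=-\kappa a$ and \eqref{mu}, gives
\[
\varphi'''+4\kappa\varphi'=3a'(f''+\kappa f)+a(f''+\kappa f)'=6a'\mu+2a\mu'.\qedhere
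\]
\end{proof}

\begin{rem}\label{rem:schwarz}
The following interpretation is not needed for the proofs. The function $2(P'-P^2)$ is the Schwarzian derivative of the $\widetilde F$-arclength with respect to the $F$-arclength. The equation $\dot u=(\varphi u)'$ says that passing to a nearby geodesic reparametrises the length element $u\,dt$ by the vector field $\varphi\,\partial_t$. Formula \eqref{rhodot} is then the classical infinitesimal transformation law of the Schwarzian, and $\varphi'''+4\kappa\varphi'=0$ is the classical equation for products of two solutions of $a''+\kappa a=0$, see \cite[Chapter 1]{OT05}. By \eqref{mu}, the Hamel condition makes $f$ such a solution. Then $\varphi=af$ is such a product, and the curvature is merely carried along by the reparametrisation.

Formula \eqref{mu} is an instance of the known link between the Jacobi equation and the Euler-Lagrange form of a derivative along the spray, see \cite[\S\S 3--4]{BC24} and the references there.
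\end{rem}

\section{The Finslerian version and the classical Beltrami Theorem}

\begin{thm}[Bucataru and Cre\c tu]\label{thm:FBT}
Let $F$ and $\widetilde F$ be projectively related Finsler metrics, with projective factor $P$, on a connected manifold of dimension $n\geq 2$. Suppose that one of them has constant flag curvature. Then the following are equivalent:
\begin{itemize}
\item[i)] the other metric has constant flag curvature;
\item[ii)] $\delta_SP=0$;
\item[iii)] $d_hd_JP=0$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with the equivalence of i) and ii). Exchanging the two metrics replaces $P$ by $-P$ and, by \eqref{euler}, does not affect ii). So we may assume that $F$ has constant flag curvature. By Lemma \ref{lem:scalar}, condition i) then means that $\lambda$ is constant.

Take $a(0)=0$ and $a'(0)=1$. At $t=0$ we have $\dot\lambda=d_J\lambda(E)$, and \eqref{main} says that
\begin{equation}\label{vertical}
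\widetilde F^2d_J\lambda=-3\,\delta_SP
\end{equation}
on all vectors normal to $y=c'(0)$. Both sides vanish on $y$ and are $1$-homogeneous, so \eqref{vertical} holds on $T_0M$. Hence i) implies ii).

Conversely, assume ii). Then $\mu=0$ along every geodesic. By \eqref{vertical}, $\lambda$ is a function on $M$, since the fibres of $T_0M$ are connected. Fix $x\in M$. As $n\geq 2$, there is a unit vector $y\in T_xM$ with $d\lambda(y)=0$. Take $c'(0)=y$ and $a(0)=1$. At $t=0$ we have $\lambda'=0$ and $\dot\lambda=d\lambda(E)$, so \eqref{main} gives $d\lambda(E)=0$. Thus $d\lambda$ vanishes on $y$ and on every vector normal to $y$. Therefore $d\lambda=0$ at every point, and $\lambda$ is constant.

The equivalence of ii) and iii) is a well-known fact about $1$-homogeneous functions. Write $\delta_SP=e_j\,dx^j$ and $d_hd_JP=\frac12H_{ij}\,dx^i\wedge dx^j$, where
\begin{align*}
e_j&=y^kP_{x^ky^j}-2G^kP_{y^ky^j}-P_{x^j},\\
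H_{ij}&=P_{x^iy^j}-P_{x^jy^i}-G^k_iP_{y^ky^j}+G^k_jP_{y^ky^i}.
\end{align*}
Differentiation gives $(e_j)_{y^i}-(e_i)_{y^j}=2H_{ij}$, and Euler's theorem gives $y^iH_{ij}=e_j$. So each of the two forms vanishes identically if the other does.
\end{proof}

As in \cite{BC18}, the Riemannian theorem is a consequence.

\begin{cor}[Beltrami Theorem]
On a connected manifold of dimension $n\geq 2$, a Riemannian metric $\widetilde g$ that is projectively related to a Riemannian metric $g$ of constant curvature has constant curvature.
\end{cor}

\begin{proof}
For a Riemannian metric, $G^i_i=y^k\partial_{x^k}\ln\sqrt{\det g}$. The trace of \eqref{conn} therefore gives the classical expression
\[
P=\psi_{x^k}y^k,\qquad \psi=\frac{1}{2(n+1)}\ln\frac{\det\widetilde g}{\det g}.
\]
Hence $\delta_SP=0$, and Theorem \ref{thm:FBT} applies.
\end{proof}

\section{Examples}

We illustrate Lemma \ref{lem:main} with two metrics on the Euclidean unit ball that also appear in \cite[\S 6]{BC18}. In both cases $F=|y|$ and $\kappa=0$. Thus $c(t)=x+ty$ with $|y|=1$, the field $E$ is a constant vector orthogonal to $y$, and $a$ is an affine function of $t$.

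\subsection{A metric of non-constant curvature}

For the Numata metric $\widetilde F=|y|+\langle x,y\rangle$ we have $u=1+\langle x,y\rangle+t$ along $c$. Put $b=\langle x,E\rangle$. Formulae \eqref{rapcsak}, \eqref{lambda} and \eqref{mu} give
\[
P=\frac1{2u},\qquad \lambda=\frac{3}{4u^4},\qquad f=\frac bu,\qquad \mu=\frac{b}{u^3}.
\]
Since $\dot u=a'b$, both sides of \eqref{main} are equal to $-3a'b/u^3+3ab/u^4$. Here $\mu\neq0$ whenever $b\neq0$, and accordingly the curvature is not constant.

\subsection{A metric of constant curvature}

The Funk metric satisfies $\widetilde F_{x^i}=\widetilde F\widetilde F_{y^i}$, see \cite[\S 2.3]{Shen01}. Hence $u'=u^2$ and $(d_J\widetilde F(E))'=u\,d_J\widetilde F(E)$, so $f$ is constant along $c$ and $\mu=0$. By Theorem \ref{thm:FBT} the curvature is constant. Indeed $P=u/2$, and \eqref{lambda} gives $\lambda=-1/4$.

\begin{thebibliography}{99}

\bibitem{AD09} \'Alvarez Paiva, J.C., Dur\'an, C.E.: \emph{Geometric invariants of fanning curves}, Adv. in Appl. Math., \textbf{42} (2009), 290--312, arXiv:math/0502481.

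\bibitem{B29} Berwald, L.: \emph{\"Uber die $n$-dimensionalen Geometrien konstanter Kr\"ummung, in denen die Geraden die k\"urzesten sind}, Math. Z., \textbf{30} (1929), 449--469.

\bibitem{BC18} Bucataru, I., Cre\c tu, G.: \emph{A characterisation for Finsler metrics of constant curvature and a Finslerian version of Beltrami Theorem}, J. Geom. Anal., \textbf{30} (2020), 617--631, arXiv:1808.05001.

\bibitem{BC19} Bucataru, I., Cre\c tu, G.: \emph{A general version of Beltrami's theorem in Finslerian setting}, Publ. Math. Debrecen, \textbf{97} (2020), 439--447, arXiv:1902.05274.

\bibitem{BC24} Bucataru, I., Cre\c tu, G.: \emph{Strong Hamel functions and symmetries}, arXiv:2402.09791.

\bibitem{BF19} Bucataru, I., Fodor, D.G.: \emph{An algebraic characterisation for Finsler metrics of constant flag curvature}, arXiv:1911.07476.

\bibitem{HM20} Hajd\'u, S., Mestdag, T.: \emph{Jacobi fields and conjugate points for a projective class of sprays}, arXiv:2009.00913.

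\bibitem{LS26} Li, B., Shen, Z.: \emph{Geometric quantities in spray geometry and their applications to Finsler geometry}, arXiv:2610.31896.

\bibitem{OT05} Ovsienko, V., Tabachnikov, S.: \emph{Projective differential geometry old and new}, Cambridge University Press, 2005.

\bibitem{Shen01} Shen, Z.: \emph{Differential geometry of spray and Finsler spaces}, Kluwer, 2001.

\bibitem{Shen01b} Shen, Z.: \emph{On projectively related Einstein metrics in Riemann-Finsler geometry}, Math. Ann., \textbf{320} (2001), 625--647, arXiv:math/9910100.

\end{thebibliography}

\end{document}
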